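\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(}\arabic*\textup{)}}

\newcommand{\SG}{\mathfrak S}
\newcommand{\Smax}{(\SG_n)_{\max}}
\newcommand{\Squot}{\Smax/{\approx}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{Non-inversions and Centers of 0-Hecke Algebras in Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He's basis of the center of the 0-Hecke algebra of $\SG_n$ is indexed by the
cyclic shift classes of permutations that are longest in their conjugacy class.
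K\"onig parametrized these classes by maximal compositions and described them
whenever the odd parts form a hook.

We give short, self-contained proofs of both results by counting
non-inversions separately for each pair of cycles. The same count proves the
maximality theorem of Geck, Kim and Pfeiffer, which K\"onig's proof takes as an
input. It also shows that a permutation is longest in its conjugacy class if
and only if this is true of its restrictions to one or two cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n(0)$ be the 0-Hecke algebra of the symmetric group $\SG_n$. The study
of such algebras goes back to Norton \cite{Norton}. Brichard finds the dimension
of the center $Z(H_n(0))$ by means of diagrams on the M\"obius strip
\cite{Brichard}. In \cite{He} He constructs a basis of the center for every
finite Coxeter group. In type $A$ it is indexed by $\Squot$, where $\Smax$
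consists of the permutations of maximal length in their conjugacy class and
$\approx$ comes from the cyclic shifts of Geck and Pfeiffer \cite{GP}.

K\"onig makes this index set explicit \cite{Konig}. His main theorem says that
Kim's \emph{elements in stair form} $\sigma_\alpha$, with $\alpha$ a
\emph{maximal} composition of $n$, represent each class of $\Squot$ exactly
once. He then describes the class $\Sigma_\alpha$ of $\sigma_\alpha$ when the
odd parts of $\alpha$ form a hook.

K\"onig's proof of the parametrization imports three results. The first is
Kim's reduction of any permutation to stair form \cite{Kim}. The other two come
from Geck, Kim and Pfeiffer \cite[Section~3]{GKP}: the element $\sigma_\alpha$
has maximal length exactly when $\alpha$ is maximal, and every element in stair
form can be reached from one of these by cyclic shifts. The classes are
separated by a case analysis that follows the orbits of a permutation and of
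its square. Their descriptions are obtained by tracking cycle notation through
all possible cyclic shifts and through Kim's algorithm, first for $n$-cycles
and then for odd hooks. One can also approach $\Squot$ through elliptic twisted
conjugacy classes as in \cite{He}, but this rests on the general theory of
minimal length elements \cite{GP,GKP,HN}.

We replace these arguments by a count. In an element in stair form, a cycle
forms $b$ non-inversions with a later cycle of size $b$ if it is odd, and none
if it is even. So the maximal compositions are the orderings of the cycles that
minimize all these numbers at once. Cycles never have to be moved past each
other, because a stair form reached from an element of $\Smax$ is already in
such an order. Moreover, an even cycle then forms no non-inversion with any
other cycle, so a cyclic shift of equal length cannot change its entries. This
proves the parametrization (Theorem~\ref{thm:main}) and gives a numerical test
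for membership in $\Sigma_\alpha$ (Proposition~\ref{prop:test}). K\"onig's
descriptions (Theorems~\ref{thm:cycles}, \ref{thm:hooks} and
\ref{thm:product}) follow by evaluating the test, without any further cyclic
shifts.

Several ingredients are due to others. The algorithm in Lemma~\ref{lem:stair}
is Kim's, and the use of even orbits as an invariant is K\"onig's. Hart and
Rowley count inversions cycle by cycle and pair by pair in types $B$ and $D$
\cite[Section~3]{HR}; for type $A$ they quote Kim. The number
$\fl{(n-1)/2}$ attached to an $n$-cycle, and the pairing of the cuts $k$ and
$n-k$ that explains it, appear in \cite[Section~3]{Brichard}.
Identity~\eqref{eq:DG} is a form of an inequality of Diaconis and Graham
\cite{DG}, whose equality case is proved in \cite{PT}. For the contents of
\cite{Kim} and \cite{GKP} we rely on the accounts in \cite{Konig,HR}, and we
claim no novelty for the value of the maximal length. Everything we need is
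proved below, except for He's basis theorem, which is used only in
Corollary~\ref{cor:center}.

Section~\ref{sec:prelim} fixes notation and determines the effect of one cyclic
shift. Section~\ref{sec:param} proves the parametrization.
Section~\ref{sec:classes} describes the classes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The symmetric group}
For integers $a,b$ put $[a,b]:=\{c\in\mathbb Z\mid a\le c\le b\}$ and
$[b]:=[1,b]$. A \emph{pair} is a subset of $[n]$ with two elements. A pair
$\{i<j\}$ is an \emph{inversion} of $\sigma\in\SG_n$ if $\sigma(i)>\sigma(j)$
and a \emph{non-inversion} otherwise. The length $\ell(\sigma)$ is the number
of inversions. An \emph{orbit} of $\sigma$ is the set of entries of one of its
cycles, fixed points included. It is \emph{even} or \emph{odd} according to its
size.

We write $\sigma\to\tau$ if $\tau$ arises from $\sigma$ by a sequence of
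conjugations with adjacent transpositions, none of which increases the length.
We write $\sigma\approx\tau$ if $\sigma\to\tau$ and $\tau\to\sigma$. A step
that preserves the length can be reversed. Hence $\sigma\approx\tau$ if and
only if $\sigma\to\tau$ and $\ell(\sigma)=\ell(\tau)$. In particular, the set
$\Smax$ of elements of maximal length in their conjugacy class is a union of
$\approx$-classes.

\subsection{Centers of 0-Hecke algebras}
The algebra $H_n(0)$ has a basis $\{T_w\mid w\in\SG_n\}$. For an adjacent
transposition $s$, the product $T_sT_w$ is $T_{sw}$ if $\ell(sw)>\ell(w)$ and
$-T_w$ otherwise. Given $\Sigma\subseteq\SG_n$, let $T_{\le\Sigma}$ be the sum
of the $T_x$ for which $x\le w$ in Bruhat order for some $w\in\Sigma$.

\begin{thm}[He \cite{He}]\label{thm:He}
The $T_{\le\Sigma}$ with $\Sigma\in\Squot$ are a basis of $Z(H_n(0))$.
\end{thm}

He works over $\mathbb C$. His proof applies over any field, which is the form
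quoted in \cite{Konig}.

\subsection{Non-inversions}
Let $\nu(\sigma):=\binom n2-\ell(\sigma)$ be the number of non-inversions of
$\sigma$. For $C,D\subseteq[n]$ let $\nu_\sigma(C,D)$ be the number of
non-inversions of the form $\{i,j\}$ with $i\in C$ and $j\in D$. The orbits of
a conjugate $s\sigma s^{-1}$ are the sets $s(C)$, where $C$ runs over the
orbits of $\sigma$.

\begin{lem}\label{lem:shift}
Let $\sigma\in\SG_n$, $s:=(a,a+1)$, $E:=\{a,a+1\}$ and $\sigma':=s\sigma s$.
\begin{enumerate}
\item If $\sigma^{-1}(E)$ is a non-inversion of $\sigma$, then
$\sigma'\to\sigma$.
\item If $\ell(\sigma')=\ell(\sigma)$, then
$\nu_{\sigma'}(s(C),s(D))=\nu_\sigma(C,D)$ for all orbits $C,D$ of $\sigma$,
equal or not.
\item If $\ell(\sigma')=\ell(\sigma)$ and $a,a+1$ lie in different orbits $C,D$
of $\sigma$, then $\nu_\sigma(C,D)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sigma'(s(i))=s(\sigma(i))$, and $E$ is the only pair whose order is
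reversed by $s$. So a pair $F$ has the same status (inversion or non-inversion)
for $\sigma$ as $s(F)$ has for $\sigma'$, unless exactly one of $F$ and
$\sigma(F)$ equals $E$.

If $\sigma(E)=E$, no pair changes its status. This gives (1) and (2). In (3),
$a$ and $a+1$ are then fixed points, so $E$ is a non-inversion.

Otherwise exactly two pairs change their status, namely $E$ and
$\sigma^{-1}(E)$. Thus $\ell(\sigma')\ge\ell(\sigma)$ if at least one of them
is a non-inversion of $\sigma$, and $\ell(\sigma')=\ell(\sigma)$ if and only if
exactly one is. The two pairs join the same orbits, so all three claims follow.
\end{proof}

\section{The parametrization by maximal compositions}\label{sec:param}

Let $(x_1,x_2,\dots,x_n):=(1,n,2,n-1,\dots)$. Each tail $\{x_p,\dots,x_n\}$ is
an interval. Its minimum is $x_p$ if $p$ is odd, and its maximum is $x_p$ if
$p$ is even. Thus, for $p<q$,
\begin{equation}\label{eq:zigzag}
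x_p<x_q\iff p\text{ is odd}.
\end{equation}

\begin{defi}[Kim \cite{Kim}]
Let $\alpha=(\alpha_1,\dots,\alpha_l)$ be a composition of $n$. Cut
$(x_1,\dots,x_n)$ into consecutive blocks of sizes $\alpha_1,\dots,\alpha_l$.
The \emph{element in stair form} $\sigma_\alpha$ is the permutation with these
blocks as its cycles. The composition is \emph{maximal}, written
$\alpha\vDash_e n$, if its even parts precede its odd parts and its odd parts
weakly decrease. In this case $\Sigma_\alpha$ denotes the $\approx$-class of
$\sigma_\alpha$.
\end{defi}

Part~(1) of the following theorem is \cite[Theorem~3.3]{GKP}. Part~(2) is
K\"onig's main theorem \cite[Theorem~3.5]{Konig}.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item For a composition $\alpha$ of $n$ we have $\sigma_\alpha\in\Smax$ if and
only if $\alpha$ is maximal.
\item The map $\alpha\mapsto\Sigma_\alpha$ is a bijection from the maximal
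compositions of $n$ to $\Squot$.
\end{enumerate}
\end{thm}

With Theorem~\ref{thm:He} we obtain K\"onig's basis and Brichard's dimension
formula.

\begin{cor}\label{cor:center}
The $T_{\le\Sigma_\alpha}$ with $\alpha\vDash_e n$ are a basis of $Z(H_n(0))$.
Its dimension is therefore the sum, over all partitions of $n$, of the number
of distinct orderings of the even parts.
\end{cor}

The proof of Theorem~\ref{thm:main} needs two lemmas.

\begin{lem}[Kim]\label{lem:stair}
For each $\sigma\in\SG_n$ there is a composition $\beta$ of $n$ with
$\sigma_\beta\to\sigma$.
\end{lem}

\begin{proof}
Call an index $p$ \emph{bad} if $\sigma(x_p)\in\{x_{p+2},\dots,x_n\}$. Suppose
that no index is bad. Take the least $g$ such that $g=n$ or
$\sigma(x_g)\ne x_{g+1}$. Injectivity forces $\sigma(x_g)=x_1$, so
$(x_1,\dots,x_g)$ is a cycle. Continuing from $x_{g+1}$, we see that $\sigma$
is in stair form.

Otherwise let $p$ be the first bad index. Then $a:=\sigma(x_p)$ lies in the
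interval $X:=\{x_{p+1},\dots,x_n\}$ and differs from its endpoint $x_{p+1}$.
Let $b\in X$ be the neighbor of $a$ in the direction of $x_{p+1}$, and put
$s:=(a,b)$. By the choice of $p$, the images of $x_1,\dots,x_{p-1}$ lie outside
$X$. Hence $\sigma^{-1}(b)\in X$.

If $p$ is odd, \eqref{eq:zigzag} gives $x_p<\sigma^{-1}(b)$, and $a<b$ because
$x_{p+1}=\max X$. If $p$ is even, both inequalities are reversed. So
$\sigma^{-1}(\{a,b\})$ is a non-inversion, and $s\sigma s\to\sigma$ by
Lemma~\ref{lem:shift}(1).

The permutation $s\sigma s$ agrees with $\sigma$ on $x_1,\dots,x_{p-1}$ and
sends $x_p$ to $b$, which is closer to $x_{p+1}$ than $a$ is. Repeating this
step, we reach a permutation with no bad index up to $p$, and eventually one
with no bad index at all.
\end{proof}

\begin{lem}\label{lem:count}
Let $\sigma=\sigma_\beta$, and let $C_1,\dots,C_l$ be its orbits in the order
of the blocks. Then $\nu_\sigma(C_i,C_i)=\fl{(\beta_i-1)/2}$, and for $i<j$
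\[
\nu_\sigma(C_i,C_j)=
\begin{cases}0&\text{if $\beta_i$ is even,}\\
\beta_j&\text{if $\beta_i$ is odd.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $C_i=\{x_f,\dots,x_g\}$. We apply \eqref{eq:zigzag} to a pair $\{x_p,x_q\}$
with $f\le p\le g$ and $p<q$, and to its image.

If $p<g$ and $q\ne g$, the images are $x_{p+1}$ and some $x_r$ with $r>p+1$.
Since $p$ and $p+1$ differ in parity, the pair is an inversion.

If $q=g$, the images are $x_{p+1}$ and $x_f$ with $f<p+1$. The pair is a
non-inversion exactly when $p-f$ is odd. This happens for
$\fl{(\beta_i-1)/2}$ indices $p\in[f,g-1]$.

If $p=g$, the images are $x_f$ and some $x_r$ with $r>f$. The pair is a
non-inversion exactly when $g-f$ is even, that is, when $\beta_i$ is odd.
\end{proof}

Put $\mu(a,b):=\min\{a,b\}$ if $a$ and $b$ are both odd, and $\mu(a,b):=0$
otherwise. We call $\sigma\in\SG_n$ \emph{tight} if all orbits $C$ and all
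orbits $D\ne C$ satisfy
\begin{equation}\label{eq:tight}
\nu_\sigma(C,C)=\fl{\tfrac{|C|-1}2}
\qquad\text{and}\qquad
\nu_\sigma(C,D)=\mu(|C|,|D|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a cycle type $\lambda$ and put
\[
N:=\sum_i\fl{\tfrac{\lambda_i-1}2}+\sum_{i<j}\mu(\lambda_i,\lambda_j).
\]
This number does not depend on the order of the parts. Let $\beta$ be a
rearrangement of $\lambda$. In Lemma~\ref{lem:count} we have
$\nu_\sigma(C_i,C_j)\ge\mu(\beta_i,\beta_j)$ for $i<j$. The inequality is
strict precisely when $\beta_i$ is odd and $\beta_j$ is even or larger than
$\beta_i$. So $\nu(\sigma_\beta)\ge N$, with equality if and only if $\beta$ is
maximal, and in this case $\sigma_\beta$ is tight.

Now let $\sigma$ have type $\lambda$. Lemma~\ref{lem:stair} provides a $\beta$
with $\sigma_\beta\to\sigma$, whence
\begin{equation}\label{eq:chain}
\nu(\sigma)\ge\nu(\sigma_\beta)\ge N.
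\end{equation}
As $\lambda$ has a maximal rearrangement, $N$ is the minimum of $\nu$ on the
conjugacy class. This proves (1). If $\sigma\in\Smax$, both inequalities in
\eqref{eq:chain} are equalities. Then $\beta$ is maximal and
$\sigma\approx\sigma_\beta$. Thus the map in (2) is surjective.

For injectivity, let $\sigma$ be tight and let $s$ be an adjacent transposition
with $\ell(s\sigma s)=\ell(\sigma)$. By Lemma~\ref{lem:shift}(2), $s\sigma s$
is tight. An even orbit of $\sigma$ forms no non-inversion with any other
orbit, so $s$ maps it to itself by Lemma~\ref{lem:shift}(3). By induction, all
elements of $\Sigma_\alpha$ are tight and have the same even orbits as
$\sigma_\alpha$. The sizes of these orbits, listed by increasing minimum, are
the even parts of $\alpha$ in their order. The odd parts are determined by the
cycle type. Hence $\Sigma_\alpha$ determines $\alpha$.
\end{proof}

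We record what the proof says about membership.

\begin{prop}\label{prop:test}
A permutation belongs to $\Smax$ if and only if it is tight. For
$\alpha\vDash_e n$, it belongs to $\Sigma_\alpha$ if and only if it is tight
and has the same cycle type and the same even orbits as $\sigma_\alpha$.
\end{prop}

\begin{proof}
We have just seen that the conditions are necessary. A tight permutation has
$N$ non-inversions, so it lies in $\Smax$ and hence in some $\Sigma_\beta$. Its
cycle type and its even orbits determine $\beta$.
\end{proof}

\begin{exa}
The permutation $\sigma_{(4,3,1)}=(1,8,2,7)(3,6,4)(5)$ has three
non-inversions: $\{7,8\}$ inside the first orbit, $\{4,6\}$ inside the second,
and $\{4,5\}$ between the second and the third. So the maximal length in its
conjugacy class is $\binom82-3=25$.
\end{exa}

\section{The equivalence classes}\label{sec:classes}

We now translate Proposition~\ref{prop:test} into the descriptions of
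\cite[Section~4]{Konig}.

\subsection{Classes of $n$-cycles}

Cycle notation is read cyclically. A set is \emph{connected} in a cycle if its
elements occupy consecutive places.

\begin{defi}[K\"onig \cite{Konig}]
An $n$-cycle $\sigma\in\SG_n$ is \emph{oscillating} if
$\sigma([h])=[n-h+1,n]$ for some integer $h\ge1$ with $|2h-n|\le1$. It has
\emph{connected intervals} if $[k,n-k+1]$ is connected for $1\le k\le n/2$.
\end{defi}

For $1\le k\le n/2$ put $L_k:=[k]$ and $R_k:=[n-k+1,n]$, and consider the
condition
\begin{itemize}
\item[$(A_k)$] $L_k\cup R_k$ is connected, and its entries alternate between
$L_k$ and $R_k$.
\end{itemize}
Let $n\ge2$ and $t:=\fl{n/2}$. Then $\sigma$ is oscillating if and only if
$(A_t)$ holds. This is clear for even $n$. For odd $n$, the two choices of $h$
say that $\sigma(L_t)=R_t$ and that $\sigma(R_t)=L_t$, respectively. These are
the two ways in which the entries following $(n+1)/2$ can alternate.

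The complement of a connected set is connected. So having connected intervals
means that every $L_k\cup R_k$ is connected, and then $(A_t)$ implies every
$(A_k)$. Therefore $\sigma$ is oscillating with connected intervals if and only
if $(A_k)$ holds for all $1\le k\le n/2$.

\begin{thm}\label{thm:cycles}
An $n$-cycle $\sigma\in\SG_n$ belongs to $\Sigma_{(n)}$ if and only if it is
oscillating and has connected intervals.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:test}, $\sigma\in\Sigma_{(n)}$ means that
$\nu(\sigma)$ equals $m:=\fl{(n-1)/2}$. For $k\in[n-1]$ put
\[
P_k:=\{i\le k\mid\sigma(i)\le n-k\},\qquad Q_k:=\{i>k\mid\sigma(i)>n-k\}.
\]
Both sets have size $e_k:=k-|\sigma([k])\cap[n-k+1,n]|$.

Let $k<n/2$. Then $e_k+e_{n-k}=|P_k|+|Q_{n-k}|$ counts the elements of $L_k$
not mapped into $R_k$ and the elements of $R_k$ not mapped into $L_k$. Every
maximal run of entries from $L_k\cup R_k$ in the cycle ends with such an
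element. So $e_k+e_{n-k}\ge1$, with equality if and only if $(A_k)$ holds. For
even $n$, we have $e_{n/2}=0$ if and only if $(A_{n/2})$ holds. Thus
$\sum_ke_k\ge m$, with equality if and only if $\sigma$ is oscillating with
connected intervals.

To compare this sum with $\nu(\sigma)$, let $b_i$ and $d_i$ be the numbers of
non-inversions in which $i$ is the larger and the smaller element,
respectively. Both $\sigma(i)-1-b_i$ and $n-i-d_i$ count the $j>i$ with
$\sigma(j)<\sigma(i)$. Hence $d_i-b_i=n+1-i-\sigma(i)$. Since $i\in P_k$ means
$i\le k\le n-\sigma(i)$, the element $i$ lies in exactly
$\max\{d_i-b_i,0\}=d_i-\min\{b_i,d_i\}$ of the sets $P_k$. Summing over $i$
gives
\begin{equation}\label{eq:DG}
\nu(\sigma)=\sum_{k=1}^{n-1}e_k+\sum_{i=1}^n\min\{b_i,d_i\}.
\end{equation}
So $\nu(\sigma)=m$ implies that $\sigma$ is oscillating with connected
intervals.

Conversely, assume that $\sigma$ has these properties. Then $\sum_ke_k=m$, and
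$e_k+e_{n-k}\le1$ for all $k\in[n-1]$. We must show that the last sum in
\eqref{eq:DG} vanishes. If it does not, there are $f<i<g$ with
$\sigma(f)<\sigma(i)<\sigma(g)$. Now $i+\sigma(i)\le n$ would give
$f,i\in P_i$, and $i+\sigma(i)\ge n+2$ would give $i,g\in Q_{i-1}$. Both are
impossible, so $\sigma(i)=n+1-i$. Then $f\in P_{i-1}\cap P_i$, which forces
$e_{n-i+1}=e_{n-i}=0$. That is,
\[
\sigma([n-i+1])=[i,n]\quad\text{and}\quad\sigma([n-i])=[i+1,n],
\]
so $\sigma(n+1-i)=i$. Hence $\{i,n+1-i\}$ is an orbit. This is a contradiction,
as $\sigma$ is an $n$-cycle and $n\ge3$.
\end{proof}

\begin{cor}\label{cor:cycles}
We have $|\Sigma_{(n)}|=1$ for $n\le2$ and
$|\Sigma_{(n)}|=2\cdot3^{\fl{(n-3)/2}}$ for $n\ge3$.
\end{cor}

\begin{proof}
Let $n\ge3$ and $m:=\fl{(n-1)/2}$. We build the alternating runs on
$L_k\cup R_k$ for $k=1,\dots,m$. The first run is $1,n$ or $n,1$. Each further
run arises from the previous one by adding two entries at its left end, two at
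its right end, or one at each end. In each of these three cases exactly one
placement of the new entries is alternating. Finally, the one or two remaining
entries close the cycle in a unique way. This gives $2\cdot3^{m-1}$ cycles.
\end{proof}

\subsection{Classes of hook type}

For an orbit $C$ of $\sigma$, let $\sigma_C\in\SG_{|C|}$ be the cycle of
$\sigma$ on $C$ with its entries renumbered in increasing order. As in
\cite{Konig}, $\sigma$ is called \emph{oscillating with connected intervals} if
every $\sigma_C$ is. Since $\nu_\sigma(C,C)=\nu(\sigma_C)$,
Theorem~\ref{thm:cycles} shows that this is equivalent to the first condition
in \eqref{eq:tight}. The next lemma handles the second condition in the cases
we need.

\begin{lem}\label{lem:point}
Let $C$ be an orbit of $\sigma$ of size $k$ such that $\sigma_C$ is
oscillating. Let $y\notin C$, and suppose that $y$ and $\sigma(y)$ each exceed
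exactly $r$ elements of $C$. Then $\nu_\sigma(C,\{y\})\ge|k-2r|$, and equality
holds if $|k-2r|\le1$.
\end{lem}

\begin{proof}
The point $y$ cuts $C$ into two parts. For $i\in C$, the pair $\{i,y\}$ is a
non-inversion exactly when $i$ and $\sigma(i)$ lie in the same part. Let $B$ be
a part with $|B|\le k/2$, and let $u$ be the number of its elements that
$\sigma$ maps out of $B$. Equally many are mapped into $B$ from outside, so
\[
\nu_\sigma(C,\{y\})=k-2u\ge k-2|B|=|k-2r|.
\]
If $|k-2r|\le1$, then $B$ consists of the $\fl{k/2}$ smallest or the
$\fl{k/2}$ largest elements of $C$. Alternation then gives $u=|B|$.
\end{proof}

\begin{thm}\label{thm:hooks}
Let $\alpha=(k,1^{n-k})$ with $k\ge2$, and put $m:=\fl{k/2}$. A permutation
$\sigma$ of type $\alpha$ belongs to $\Sigma_\alpha$ if and only if it is
oscillating with connected intervals and its orbit $C$ of size $k$ contains
$[m]\cup[n-m+1,n]$.
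\end{thm}

\begin{proof}
The hook $\alpha$ is its only maximal rearrangement, so $\Sigma_\alpha$
consists of all tight permutations of type $\alpha$. Two fixed points always
form $\mu(1,1)=1$ non-inversion. Hence $\sigma$ is tight if and only if it is
oscillating with connected intervals and every fixed point $y$ satisfies
$\nu_\sigma(C,\{y\})=\mu(k,1)$. This number is $0$ for even $k$ and $1$ for odd
$k$. By Lemma~\ref{lem:point}, the condition on $y$ is equivalent to
$|k-2r|\le1$, that is, to $C$ having at least $m$ elements on each side of $y$.
This holds for all fixed points exactly when $C\supseteq[m]\cup[n-m+1,n]$.
\end{proof}

The remaining hook has $\Sigma_{(1^n)}=\{1\}$. An element of type
$(k,1^{n-k})$ is determined by $C$ and $\sigma_C$. In Theorem~\ref{thm:hooks}
the set $C$ is unique for even $k$, and for odd $k$ it has one free element in
$[m+1,n-m]$. This gives the following.

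\begin{cor}\label{cor:hooks}
The cardinality of $\Sigma_{(k,1^{n-k})}$ is $|\Sigma_{(k)}|$ for even $k$ and
$(n-k+1)|\Sigma_{(k)}|$ for odd $k\ge3$.
\end{cor}

\subsection{Inductive products}

Let $n=n_1+n_2$. Put $N_1:=\{x_1,\dots,x_{n_1}\}$, and let
$N_2:=[k+1,k+n_2]$ be its complement, where $k:=\lceil n_1/2\rceil$. For
$\sigma_1\in\SG_{n_1}$ and $\sigma_2\in\SG_{n_2}$, K\"onig's \emph{inductive
product} $\sigma_1\odot\sigma_2\in\SG_n$ acts on $N_i$ as $\sigma_i$ does, via
the increasing bijection $[n_i]\to N_i$. Every permutation that preserves $N_1$
is such a product in exactly one way. For the empty composition we set
$\Sigma_\emptyset:=\SG_0$.

\begin{thm}\label{thm:product}
Let $\alpha=(\alpha_1,\dots,\alpha_l)\vDash_e n$, $n_1:=\alpha_1$ and
$\alpha':=(\alpha_2,\dots,\alpha_l)$. Then
\[
\{\sigma\in\Sigma_\alpha\mid N_1\text{ is an orbit of }\sigma\}
=\Sigma_{(\alpha_1)}\odot\Sigma_{\alpha'}.
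\]
If $\alpha_1$ is even, the left-hand side is all of $\Sigma_\alpha$.
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:test} throughout. It gives the last claim, since
$N_1$ is an orbit of $\sigma_\alpha$. It also shows that each element of either
side has the form $\sigma=\sigma_1\odot\sigma_2$ with
$\sigma_1\in\Sigma_{(n_1)}$ and $\sigma_2$ conjugate to $\sigma_{\alpha'}$.
Take any $\sigma$ of this form.

Let $D\subseteq N_2$ be an orbit. By Theorem~\ref{thm:cycles} and
Lemma~\ref{lem:point} with $r=\lceil n_1/2\rceil$, the number
$\nu_\sigma(N_1,D)$ is $0$ for even $n_1$ and $|D|$ for odd $n_1$. In the
second case $|D|$ is odd and at most $n_1$, because $\alpha$ is maximal. So
$\nu_\sigma(N_1,D)=\mu(n_1,|D|)$ in both cases. Hence $\sigma$ is tight if and
only if $\sigma_2$ is.

It remains to compare even orbits. For odd $n_1$ there are none. For even $n_1$
the list $(x_{n_1+1},\dots,x_n)$ is $(1,n_2,2,\dots)$ shifted by $k$, so
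$\sigma_\alpha=\sigma_{(n_1)}\odot\sigma_{\alpha'}$. Thus $\sigma$ has the same
even orbits as $\sigma_\alpha$ if and only if $\sigma_2$ has the same even
orbits as $\sigma_{\alpha'}$.
\end{proof}

Iterating the theorem splits off all even parts.

\begin{cor}
Let $\alpha\vDash_e n$ have the even parts $\alpha_1,\dots,\alpha_j$, and let
$\gamma$ be the partition formed by its odd parts. Then
\[
\Sigma_\alpha=\Sigma_{(\alpha_1)}\odot\bigl(\Sigma_{(\alpha_2)}\odot\cdots
\odot(\Sigma_{(\alpha_j)}\odot\Sigma_\gamma)\bigr),
\]
and each element factors uniquely. If $\gamma$ is a hook or empty, the factors
are described by Theorems~\ref{thm:cycles} and~\ref{thm:hooks}, and
$|\Sigma_\alpha|$ is the product of their cardinalities, given by
Corollaries~\ref{cor:cycles} and~\ref{cor:hooks}.
\end{cor}

\begin{rem}
Theorem~\ref{thm:product} also contains K\"onig's rule for odd $\alpha_1$. Let
$\Sigma_\alpha^\times$ consist of the elements of $\Sigma_\alpha$ with the same
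orbits as $\sigma_\alpha$, and let $w_0(i):=n_2+1-i$ for $i\in[n_2]$. For odd
$\alpha_1$ the list $(x_{n_1+1},\dots,x_n)$ is $(n_2,1,n_2-1,\dots)$ shifted by
$k$, so $\sigma_\alpha=\sigma_{(\alpha_1)}\odot w_0\sigma_{\alpha'}w_0$. As
$\alpha'$ has no even parts, $\Sigma_{\alpha'}$ consists of all longest
elements of its cycle type and is stable under conjugation by $w_0$. Fixing the
orbits in the theorem gives
$\Sigma_\alpha^\times=\Sigma_{(\alpha_1)}\odot w_0\Sigma_{\alpha'}^\times w_0$.
\end{rem}

\begin{rem}
K\"onig leaves open the description of $\Sigma_\gamma$ for a partition $\gamma$
with odd parts that is not a hook. Proposition~\ref{prop:test} reduces this
problem to two parts. A permutation of type $\gamma$ lies in $\Sigma_\gamma$ if
and only if its restriction to any two orbits, of sizes $a\ge b$, lies in
$\Sigma_{(a,b)}$ after increasing renumbering. In turn, $\Sigma_{(a,b)}$
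consists of the permutations of type $(a,b)$ that are oscillating with
connected intervals and have exactly $b$ non-inversions between their two
orbits. We do not give a more explicit form of the last condition.
\end{rem}

\begin{thebibliography}{GKP00}

\bibitem[Bri08]{Brichard}
J.~Brichard, \emph{The center of the Nilcoxeter and 0-Hecke algebras},
arXiv:0811.2590.

\bibitem[DG77]{DG}
P.~Diaconis and R.~L.~Graham, \emph{Spearman's footrule as a measure of
disarray}, J. Roy. Statist. Soc. Ser. B \textbf{39} (1977), 262--268.

\bibitem[GKP00]{GKP}
M.~Geck, S.~Kim and G.~Pfeiffer, \emph{Minimal length elements in twisted
conjugacy classes of finite Coxeter groups}, J. Algebra \textbf{229} (2000),
570--600.

\bibitem[GP93]{GP}
M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke
algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[He15]{He}
X.~He, \emph{Centers and cocenters of 0-Hecke algebras}, Representations of
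reductive groups, Progr. Math. 312, Birkh\"auser, 2015; arXiv:1502.02183.

\bibitem[HN12]{HN}
X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter groups},
Duke Math. J. \textbf{161} (2012); arXiv:1108.0282.

\bibitem[HR18]{HR}
S.~B.~Hart and P.~J.~Rowley, \emph{Maximal length elements of excess zero in
finite Coxeter groups}, J. Group Theory (2018); arXiv:1503.05326.

\bibitem[Kim98]{Kim}
S.~Kim, work of 1998 on elements of maximal length in the conjugacy classes of
the symmetric group, as cited in \cite{Konig} and \cite{HR}.

\bibitem[K\"on23]{Konig}
S.~K\"onig, \emph{Combinatorics of centers of 0-Hecke algebras in type A},
Electron. J. Combin. \textbf{30} (2023), no.~3, Paper 3.16. Numbering refers to
the arXiv version of December 2021.

\bibitem[Nor79]{Norton}
P.~N.~Norton, \emph{0-Hecke algebras}, J. Austral. Math. Soc. Ser. A
\textbf{27} (1979), 337--357.

\bibitem[PT15]{PT}
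T.~K.~Petersen and B.~E.~Tenner, \emph{The depth of a permutation}, J. Comb.
\textbf{6} (2015); arXiv:1202.4765.

\end{thebibliography}

\end{document}
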